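# The Cantor set: explicit series for the logarithmic capacity and the equilibrium measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logarithmic capacity of the middle-third Cantor set has been estimated many times, but no formula for it seems to be known. We make the contraction ratio complex, treat its logarithm as an independent variable, and expand the energy where the set collapses to two points. A matrix of moments satisfies a functional equation which can be solved order by order. The main result expresses the capacity by a geometrically convergent series of polynomials in $1/\log 3$ with rational coefficients. We also prove that the capacity of every planar self-similar Cantor set with algebraic data and disjoint pieces is computable in polynomial time, and that the dimension of harmonic measure of a conformal Cantor repeller depends real analytically on the repeller.

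**Contents**

1. Introduction and main result
2. The energy in the Haar basis
3. Complex ratio
4. Functional equation for the moments
5. The proof: expansion at $z=0$
6. General self-similar sets
7. Dimension of harmonic measure

## 1. Introduction and main result

This paper studies the constants which potential theory attaches to a Cantor set. The energy of a real measure $\nu$ in the plane is
$$I(\nu)=\iint\log\frac1{|s-t|}\,d\nu(s)\,d\nu(t).$$
The logarithmic capacity of a compact set $E$ is $\operatorname{cap}E=e^{-V}$, where $V$ is the least energy of a probability measure on $E$. The minimizer $\omega$ is the equilibrium measure, which is also harmonic measure with pole at infinity. For $0<q<\frac12$, let $\mathcal C_q\subset[0,1]$ be the attractor of the maps $t\mapsto qt$ and $t\mapsto qt+1-q$. Thus $\mathcal C_{1/3}$ is the middle-third set.

Finding $\operatorname{cap}\mathcal C_{1/3}$ is an old problem and a standard test for numerical methods; see [9], [10], [11], [14], [15]. The best rigorous result known to us is the following.

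**Theorem 1.1** (Ransford and Rostand [15]). *One has*
$$0.22094810685\le\operatorname{cap}\mathcal C_{1/3}\le0.22095089228.$$

The same authors obtained the value $0.220949102189507$ by extrapolation. These works give no exact expression for the capacity. The numerical methods treat a finite generation of the set interval by interval, so their cost is exponential in the number of certified digits. Our main result is an exact expression.

**Theorem 1.2.** *There are explicit polynomials $P_n\in\mathbb Q[x]$, of degree at most $2n-1$ and independent of $q$, such that for $0<q\le\frac13$*
$$\operatorname{cap}\mathcal C_q=q(1-q)\exp\Big(-\sum_{n=1}^\infty P_n\Big(\frac1{\log(1/q)}\Big)\Big(\frac q2\Big)^{2n}\Big).$$
*The $n$th term of the series has modulus at most $64(20q/7)^{2n}$. In particular,*
$$\operatorname{cap}\mathcal C_{1/3}=\frac29\exp\Big(-\sum_{n=1}^\infty\frac{P_n(1/\log3)}{36^n}\Big).$$

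The polynomials are generated by the finite recurrence (10) together with (11). The first three are listed below. The last column gives the value of the formula at $q=\frac13$ when the series is stopped after $n$ terms.

| $n$ | $P_n(x)$ | value |
|---|---|---|
| 1 | $1-x$ | 0.22167 |
| 2 | $6-\frac{20}3x+5x^2-x^3$ | 0.22110 |
| 3 | $\frac{136}3-\frac{2648}{45}x+\frac{202}3x^2-\frac{127}3x^3+14x^4-2x^5$ | 0.22099 |

*Remark.* The table suggests much faster convergence than our bound guarantees. We do not know whether the series converges for all $q<\frac12$.

**Corollary 1.3.** *For $0<q\le\frac13$, each moment of the equilibrium measure of $\mathcal C_q$ is the sum of a geometrically convergent series $\sum_nR_n(1/\log(1/q))\,q^n$. The polynomials $R_n\in\mathbb Q[x]$ come from the same recurrence.*

The self-similarity behind the recurrence also removes the exponential cost of computation, for a much larger class of sets.

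**Theorem 1.4.** *Let $E$ be the attractor of contracting similarities $f_1,\dots,f_\ell$ of the plane, $\ell\ge2$, with algebraic coefficients. Suppose that the sets $f_i(E)$ are pairwise disjoint. Then $\operatorname{cap}E$ can be computed with error at most $2^{-n}$ in $n^{O(1)}$ bit operations.*

This covers all $\mathcal C_q$ with algebraic $q$, and their Cartesian squares. It is a complexity bound; we report no new digits.

Our last result concerns the fine structure of $\omega$. Let $D$ be a bounded Jordan domain with smooth boundary. Let $f_1,\dots,f_\ell$, $\ell\ge2$, be univalent near $\overline D$, with the sets $f_i(\overline D)$ pairwise disjoint and contained in $D$. The attractor $E$ is called a *conformal Cantor repeller*. For a word $w$, write $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and $E_w=f_w(E)$. The *$L^s$-spectrum* of $\omega$ is the exponent $\tau(s)$ for which
$$\sum_{|w|=n}\omega(E_w)^s(\operatorname{diam}E_w)^{-\tau(s)}\asymp1\qquad(n\to\infty).\tag{1}$$

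Ruelle [18] proved that the Hausdorff dimension of a conformal repeller is real analytic in parameters. Carleson [5] and Makarov and Volberg [12] showed that $\omega$ has the Gibbs property, but its potential is defined only implicitly. Batakis [2], [3] proved continuity of $\dim\omega$ under perturbation for certain classes of Cantor sets. We obtain analyticity for all conformal Cantor repellers, which to our knowledge is new.

**Theorem 1.5.** *Let the maps $f_i^\lambda(\zeta)$ be jointly holomorphic for $\zeta$ near $\overline D$ and $\lambda$ in an open subset of $\mathbb C^k$. Suppose that they define a conformal Cantor repeller for each $\lambda$. Then $\tau$ is real analytic in $(\lambda,s)$, and the Hausdorff dimension of harmonic measure is real analytic in $\lambda$.*

A real analytic family is locally the restriction of a holomorphic one, so it is covered too.

Several ideas are borrowed. Expanding at a degenerate parameter and solving a functional equation order by order is a technique used by Alkauskas [1] for the moments of the Minkowski question mark function. The compression in Section 6 is that of fast multipole methods and fast direct solvers [7], [13]. In Section 7, the use of Harnack's inequality goes back to [5] and [12], and the complexified projective contraction to Ruelle [17] and Han and Marcus [8].

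We use two standard facts of potential theory. First, if $\nu$ is a real measure on a compact set $S$ of positive capacity and $I(|\nu|)<\infty$, then
$$I(\nu)\ge-\nu(S)^2\log\operatorname{cap}S.\tag{2}$$
This follows from Frostman's theorem and the positivity of energy for measures of mass zero [19, Chapter I]. Second, all our Cantor sets are uniformly perfect, so they are regular and their Green functions are Hölder continuous [6].

Sections 2 and 3 write the energy as a bounded perturbation of a diagonal form. Section 4 derives the functional equation, and Section 5 proves Theorem 1.2 and Corollary 1.3. Sections 6 and 7 prove Theorems 1.4 and 1.5 and can be read independently.

## 2. The energy in the Haar basis

Let $\Sigma$ be the space of sequences $\xi=(\xi_0,\xi_1,\dots)$ of signs $\pm1$, with shift $\sigma$ and uniform Bernoulli measure $\beta$. The cylinder of a word $w$ is denoted by $[w]$. For $|z|<\frac12$ put
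$$X_z(\xi)=\sum_{j\ge0}\xi_jz^j,\qquad k_z(\xi,\eta)=-\log\Big(1+\frac z2\big(X_z(\xi)-X_z(\eta)\big)\Big).$$
The principal logarithm is defined here because $|z|/(1-|z|)<1$. For $0<q<\frac12$, the map $X_q$ is injective and
$$\mathcal C_q=\tfrac12+\tfrac{1-q}2X_q(\Sigma).\tag{3}$$
We identify measures on $\Sigma$ with measures on $X_q(\Sigma)$.

For a complex measure $\nu$, put $m(\nu)=\nu(\Sigma)$ and $d_w(\nu)=\nu[w+]-\nu[w-]$. These are its coordinates with respect to the Haar measures
$$e_*=\beta,\qquad e_w=2^{|w|}\,\xi_{|w|}\,\mathbf 1_{[w]}\,\beta,$$
where the empty word is allowed. Write
$$\nu^{(-1)}=m(\nu)e_*,\qquad \nu^{(i)}=\sum_{|w|=i}d_w(\nu)e_w\quad(i\ge0).$$
The measure $\sum_{i<n}\nu^{(i)}$ has constant density on each cylinder of length $n$ and gives it the same mass as $\nu$. Hence these partial sums converge weakly to $\nu$.

We have $|\nu[w+]|^2+|\nu[w-]|^2=\frac12(|\nu[w]|^2+|d_w|^2)$. Iterating this and summing over all lengths gives
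$$\|\nu\|^2:=|m(\nu)|^2+\sum_w|d_w(\nu)|^2=\sum_{|w|\ge1}|\nu[w]|^2.\tag{4}$$
Let $\mathcal H$ be the complex Hilbert space with orthonormal basis $e_*,e_w$. We write $\langle\cdot,\cdot\rangle$ for the *bilinear* form in which this basis is orthonormal.

Let $\nu_w$ be the image under $\sigma^{|w|}$ of the restriction of $\nu$ to $[w]$. Put $k_z(\mu,\mu')=\iint k_z\,d\mu\,d\mu'$ and
$$K_z(\nu,\nu')=\sum_w\big(k_z(\nu_{w+},\nu'_{w-})+k_z(\nu'_{w+},\nu_{w-})\big).$$
Equivalently, $K_z$ has the bounded symmetric kernel
$$-\log\Big(1+\sum_{j>n}\frac{\xi_j-\eta_j}{\xi_n-\eta_n}z^{j-n}\Big),\qquad\xi\ne\eta,\tag{5}$$
where $n=n(\xi,\eta)$ is the first index at which $\xi$ and $\eta$ differ.

**Proposition 2.1.** *Let $0<q<\frac12$ and $\Lambda=\log(1/q)$. If $\nu$ is real and $I(|\nu|)<\infty$, then $\nu\in\mathcal H$ and*
$$I(\nu)=-m(\nu)^2\log2+\Lambda\|\nu\|^2+K_q(\nu,\nu).$$
*This applies to $\omega$ and to all finite real combinations of basis vectors.*

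*Proof.* For $\xi\ne\eta$, the quantity $-\log|X_q(\xi)-X_q(\eta)|$ equals $-\log2+\Lambda n(\xi,\eta)$ plus the kernel (5) at $z=q$. Thus $I(|\nu|)$ is finite exactly when $n(\xi,\eta)$ is integrable for $|\nu|\times|\nu|$. This holds for measures with bounded density with respect to $\beta$. Finally,
$$n(\xi,\eta)=\sum_{|w|\ge1}\mathbf 1_{[w]}(\xi)\mathbf 1_{[w]}(\eta),$$
and (4) gives the formula. $\square$

## 3. Complex ratio

**Theorem 3.1.** *For $|z|<\frac12$, the forms $k_z$ and $K_z$ are bounded on $\mathcal H$ and depend holomorphically on $z$. Moreover, $K_0=0$ and*
$$\|K_z\|<1.08\qquad\text{for }|z|\le\tfrac7{20}.$$

What matters is that $\frac7{20}>\frac13$ and $1.08<\log3$.

For $0<\rho<\frac12$ put
$$b=\frac\rho{1-\rho},\qquad\vartheta=\frac{1-\rho}{2(1+\rho)},\qquad\gamma_i=2^{i/2}\frac{\rho^{i+1}}2\quad(i\ge0).$$
Define positive numbers $A_0,A_1,A_2$ by
$$A_0=-\frac\vartheta2\log(1-b^2),\qquad A_p^2=1-\vartheta+\frac\vartheta2\big((1-b)^{-2p}+(1+b)^{-2p}\big)\quad(p=1,2).$$
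For $i,j\ge0$ set
$$c_{-1,-1}=A_0,\qquad c_{i,-1}=c_{-1,i}=A_1\gamma_i,\qquad c_{ij}=A_2\gamma_i\gamma_j.$$

**Lemma 3.2.** *For $|z|\le\rho$ and $i,j\ge-1$,*
$$|k_z(\mu^{(i)},\nu^{(j)})|\le c_{ij}\|\mu^{(i)}\|\,\|\nu^{(j)}\|.$$

*Proof.* Regard all the digits $\xi_l,\eta_l$ as independent random signs. Then $k_z=g(Y_z)$, where
$$g(y)=-\log(1+y),\qquad Y_z=\tfrac12\sum_{l\ge0}(\xi_l-\eta_l)z^{l+1}.$$
The real variable $Y_\rho$ is symmetric, $|Y_\rho|\le b$, and $\mathbb EY_\rho^2=\vartheta b^2$. Hence $\mathbb EY_\rho^{2n}\le\vartheta b^{2n}$ for $n\ge1$.

Let $Y'$ be obtained from $Y_z$ by replacing some digits, possibly none, with independent variables uniform on $[-1,1]$. Odd moments of the digits vanish, and the replacement does not increase their even moments. Expanding in monomials therefore gives
$$\big|\mathbb E\,(Y')^a(\overline{Y'})^{a'}\big|\le\mathbb EY_\rho^{a+a'}\qquad(a,a'\ge0).$$
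The power series of $g(y)$ and $(1+y)^{-p}$ now yield
$$|\mathbb Eg(Y_z)|\le A_0,\qquad\mathbb E|1+Y'|^{-2p}\le\mathbb E(1-Y_\rho)^{-2p}\le A_p^2.$$
The first inequality is the case $i=j=-1$.

Let $|u|=i$ and $|v|=j$. Then
$$k_z(e_u,e_v)=\mathbb E\big(\xi_i\eta_j\,g(Y_z)\mid[u]\times[v]\big).$$
If $U$ is uniform on $[-1,1]$, then $\frac12(g(y+h)-g(y-h))=h\,\mathbb Eg'(y+hU)$. Using this in both digits, we get
$$k_z(e_u,e_v)=-\tfrac14z^{i+j+2}\,\mathbb E\big(g''(Y')\mid[u]\times[v]\big),$$
where $\xi_i$ and $\eta_j$ have been replaced in $Y'$. By Jensen's inequality,
$$\sum_{u,v}|k_z(e_u,e_v)|^2\le\gamma_i^2\gamma_j^2\,\mathbb E|1+Y'|^{-4}\le c_{ij}^2.$$
The Cauchy–Schwarz inequality proves the claim for $i,j\ge0$. When exactly one index is $-1$, the same argument with one digit gives the constant $A_1\gamma_i$. $\square$

*Proof of Theorem 3.1.* By weak convergence, $k_z(\mu,\nu)$ is the limit of the square partial sums of $\sum_{i,j}k_z(\mu^{(i)},\nu^{(j)})$. So $\|k_z\|\le\sum c_{ij}$.

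For each $i\ge-1$ we also have
$$\sum_{|w|\ge1}\|(\nu_w)^{(i)}\|^2\le\|\nu\|^2.$$
For $i=-1$ this is (4). For $i\ge0$ the left side is $\sum_{|v|>i}|d_v(\nu)|^2$.

Apply Lemma 3.2 to each term in the definition of $K_z$. Since $c_{ij}=c_{ji}$, the Cauchy–Schwarz inequality over all nonempty words gives
$$\|K_z\|\le\sum_{i,j}c_{ij}=A_0+2A_1\gamma+A_2\gamma^2,\qquad\gamma=\sum_{i\ge0}\gamma_i=\frac{\rho}{2(1-\sqrt2\rho)}.$$
The matrix entries are holomorphic and the norms are locally bounded, so both forms are holomorphic in norm.

For $\rho=\frac7{20}$ we have $b=\frac7{13}$ and $\vartheta=\frac{13}{54}$. Hence
$$A_0<0.042,\qquad A_1<1.173,\qquad A_2<1.853,\qquad\gamma<0.347.$$
The bound is less than $0.042+0.8141+0.2232<1.08$. $\square$

From now on, $K_z$ also denotes the symmetric operator with $\langle K_z\nu,\nu'\rangle=K_z(\nu,\nu')$.

## 4. Functional equation for the moments

Let $p_a\in\mathcal H$ represent the $a$th moment, so that $\langle p_a,\nu\rangle=\int X_z^a\,d\nu$. Its coordinate at $e_w$ is $O_a(|z|^{|w|})$. Thus $p_a$ belongs to $\mathcal H$ and is holomorphic for $|z|<\frac12$. Note that $p_0=e_*$.

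Fix $x\in\mathbb C$. For small $z$ the operator $Q=1+xK_z$ is invertible. Define
$$M_{ab}=\langle Q^{-1}p_a,p_b\rangle,\qquad a,b\ge0.$$
At $z=0$, the vector $p_a$ is $e_*$ for even $a$ and $e_\emptyset$ for odd $a$. Therefore
$$M_{ab}\big|_{z=0}=\begin{cases}1,&a\equiv b\pmod2,\\0,&\text{otherwise.}\end{cases}\tag{6}$$

Introduce the matrices
$$B_{ab}=\binom abz^b,\qquad C^\pm_{00}=1,\qquad C^\pm_{ab}=\pm\frac x{a+b}\binom{a+b}a\Big(-\frac z2\Big)^{a+b}\quad(a+b>0).$$
Fix $n$, and cut all matrices to the indices $0,\dots,n$. Define
$$\Phi(M)_{ab}=\begin{cases}2\big[BM(1+C^+M)^{-1}B^{\mathsf T}\big]_{ab},&a,b\text{ even},\\2\big[BM(1+C^-M)^{-1}B^{\mathsf T}\big]_{ab},&a,b\text{ odd},\\0,&\text{otherwise.}\end{cases}$$
By (6), $\det(1+C^\pm M)=2$ at $z=0$. So the inverses exist as power series in $z$.

**Theorem 4.1.** *For every $n$, the moment matrix satisfies*
$$M=\Phi(M)\pmod{z^{n+1}}.\tag{7}$$

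*Proof.* Write $Q[\nu]=\langle Q\nu,\nu\rangle$. The reflection $\xi\mapsto-\xi$ preserves (4) and (5), and hence preserves $Q$. Let $\widetilde\nu_-$ be the reflection of $\nu_-$, and put
$$\widetilde k(\xi,\eta)=k_z(\xi,-\eta)=-\log\big(1+\tfrac z2(X_z(\xi)+X_z(\eta))\big).$$
Separating the first level in (4) and in the definition of $K_z$, we obtain
$$Q[\nu]=Q[\nu_+]+Q[\widetilde\nu_-]+m(\nu_+)^2+m(\widetilde\nu_-)^2+2x\,\widetilde k(\nu_+,\widetilde\nu_-).$$

Put $u_\pm=(\nu_+\pm\widetilde\nu_-)/\sqrt2$. By (4), the map $\nu\mapsto(u_+,u_-)$ extends to a bounded isomorphism of $\mathcal H$ onto $\mathcal H\oplus\mathcal H$. Since $\widetilde k$ is symmetric, the form splits:
$$Q[\nu]=Q_+[u_+]+Q_-[u_-],\qquad Q_\pm[u]=Q[u]+m(u)^2\pm x\,\widetilde k(u,u).$$
The forms $Q_\pm$ are invertible for small $z$.

The moments split as well. If $\varepsilon=(-1)^a$, then
$$\langle p_a,\nu\rangle=\int(1+zX_z)^a\,d(\nu_++\varepsilon\widetilde\nu_-)=\sqrt2\sum_{b\le a}B_{ab}\langle p_b,u_\varepsilon\rangle.$$
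Let $\Pi:\mathcal H\to\mathbb C^{n+1}$ send a vector to its first $n+1$ moments, and put $M^\pm=\Pi Q_\pm^{-1}\Pi^{\mathsf T}$. It follows that $M_{ab}=0$ for indices of different parity, and that
$$M_{ab}=2[BM^\varepsilon B^{\mathsf T}]_{ab}\qquad\text{if }(-1)^a=(-1)^b=\varepsilon.$$

Expanding the logarithm in $\widetilde k$ shows that $Q_\pm$ and $Q+\Pi^{\mathsf T}C^\pm\Pi$ have the same Taylor coefficients through order $n$. The resolvent identity then gives
$$M-M^\pm=M^\pm C^\pm M\pmod{z^{n+1}}.$$
Thus $M^\pm=M(1+C^\pm M)^{-1}$ to this order, which is (7). $\square$

## 5. The proof: expansion at $z=0$

Let $\mathcal H_0$ be the subspace of vectors of mass zero. Let $K_z^0$ be the compression of $K_z$ to $\mathcal H_0$, and let $\kappa_z$ be the projection of $K_ze_*$ to $\mathcal H_0$. Define
$$\omega(z,x)=e_*-x(1+xK^0_z)^{-1}\kappa_z,$$
$$F(z,x)=\langle K_ze_*,e_*\rangle-x\big\langle(1+xK_z^0)^{-1}\kappa_z,\kappa_z\big\rangle.$$
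By Theorem 3.1, both are holomorphic near the set $|z|\le\frac7{20}$, $|x|\le1/\log3$. On this set,
$$|F(z,x)|\le1.08+\frac{1.08^2}{\log3-1.08}<64.\tag{8}$$

**Lemma 5.1.** *Let $0<q\le\frac13$ and $\Lambda=\log(1/q)$. Then $\omega(q,1/\Lambda)$ is the equilibrium measure, and*
$$\operatorname{cap}\mathcal C_q=q(1-q)e^{-F(q,1/\Lambda)}.$$

*Proof.* Consider the continuous function
$$-\log2+\Lambda\|\nu\|^2+K_q(\nu,\nu)$$
on real vectors $\nu\in\mathcal H$ of mass one. Let $V=-\log\operatorname{cap}X_q(\Sigma)$. By Proposition 2.1 and (2), this function is at least $V$ on the dense set of finite combinations of basis vectors. It equals $V$ at the equilibrium measure. Hence its minimum is $V$.

For $\nu=e_*+d$ with $d\in\mathcal H_0$, the function is
$$\Lambda-\log2+\langle K_qe_*,e_*\rangle+2\langle\kappa_q,d\rangle+\langle(\Lambda+K_q^0)d,d\rangle.$$
Since $\|K_q^0\|<\Lambda$, its unique minimizer is $d=-(\Lambda+K_q^0)^{-1}\kappa_q$. Therefore $V=\Lambda-\log2+F(q,1/\Lambda)$. Now apply (3). $\square$

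**Lemma 5.2.** *There are polynomials $P_n$ of degree at most $2n-1$ such that*
$$F(z,x)=\sum_{n\ge1}P_n(x)(z/2)^{2n}.\tag{9}$$

*Proof.* The map $\xi_j\mapsto(-1)^j\xi_j$ permutes the cylinders of each length. By (4), it acts on $\mathcal H$ as a real orthogonal operator fixing $e_*$. By (5), it conjugates $K_z$ to $K_{-z}$. So $F$ is even in $z$.

Since $K_z=O(z)$, the Neumann series shows that the coefficient of $x^j$ in $F$ is $O(z^{j+1})$. This gives the degree bound. $\square$

**Lemma 5.3.** *The initial value (6) and the equation (7) determine all Taylor coefficients of $M$ in $z$. These coefficients have entries in $\mathbb Q[x]$.*

*Proof.* Fix $n$ and write $M=\sum_jM^{[j]}z^j$. Suppose that $1\le m\le n$ and that $M^{[0]},\dots,M^{[m-1]}$ have entries in $\mathbb Q[x]$. Let
$$S^{[m]}=\text{the coefficient of }z^m\text{ in }\Phi\Big(\sum_{j<m}M^{[j]}z^j\Big).$$
Its entries lie in $\mathbb Q[x]$, because the matrices to be inverted have invertible rational constant terms.

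Adding $M^{[m]}z^m$ to the argument changes this coefficient by the derivative of $\Phi|_{z=0}$ in the direction $M^{[m]}$. At $z=0$, for indices of equal parity,
$$\Phi(M)_{ab}=\frac{2M_{00}}{1+M_{00}}.$$
The derivative at $M_{00}=1$ is $\frac12$. Thus (7) reads
$$M^{[m]}_{ab}=S^{[m]}_{ab}+\tfrac12M^{[m]}_{00}.$$
Solving first for $a=b=0$, we get
$$M^{[m]}_{ab}=\begin{cases}S^{[m]}_{ab}+S^{[m]}_{00},&a\equiv b\pmod2,\\0,&\text{otherwise.}\end{cases}\tag{10}$$
This completes the induction. $\square$

**Proof of Theorem 1.2 and Corollary 1.3.** Direct substitution gives $Q\,\omega(z,x)=(1+xF)e_*$. Hence, for small $z$,
$$1+x\sum_{n\ge1}P_n(x)\Big(\frac z2\Big)^{2n}=\frac1{M_{00}},\qquad\langle p_a,\omega(z,x)\rangle=\frac{M_{a0}}{M_{00}}.\tag{11}$$
By Lemma 5.3, $P_n\in\mathbb Q[x]$. By (8), (9) and Cauchy's inequality,
$$|P_n(x)|\,(7/40)^{2n}\le64\qquad\text{for }|x|\le1/\log3.$$
So (9) converges at $z=q$, $x=1/\log(1/q)$, at the stated rate. Lemma 5.1 proves the theorem.

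The second function in (11) also has Taylor coefficients in $\mathbb Q[x]$, and it is holomorphic on the same disc. Lemma 5.1 and (3) give the corollary. $\square$

## 6. General self-similar sets

We prove Theorem 1.4. All constants, and the algorithm, may depend on the maps $f_i$.

After a rational dilation, assume that $\operatorname{diam}E\le\frac14$. Let $r_w$ be the ratio of $f_w$, and let $r=\max_ir_i$. Choose a rational $g>0$ not exceeding the distance between any two of the sets $f_i(E)$. Let $\zeta_\emptyset$ be the fixed point of $f_1$, and put $\zeta_w=f_w(\zeta_\emptyset)$.

Define a matrix indexed by the words of length $m$:
$$L_m(v,w)=-\log|\zeta_v-\zeta_w|\quad(v\ne w),\qquad L_m(w,w)=-\log(gr_w/4).$$

**Lemma 6.1.** *One has $L_m\ge\log2$ as a quadratic form. The numbers*
$$V_m=\min\Big\{\nu^{\mathsf T}L_m\nu:\sum_w\nu(w)=1\Big\}=\frac1{\mathbf 1^{\mathsf T}L_m^{-1}\mathbf 1}$$
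*converge exponentially fast to $V=-\log\operatorname{cap}E$.*

*Proof.* The open discs with centres $\zeta_w$ and radii $gr_w/2$, $|w|=m$, are disjoint. Therefore $\nu^{\mathsf T}L_m\nu$ is the energy obtained by spreading each charge $\nu(w)$ uniformly on the circle of radius $gr_w/4$ about $\zeta_w$. Doubling the radii lowers the energy by $\log2\sum\nu(w)^2$. The new energy is nonnegative by (2), since the support has diameter less than one. This proves the first assertion.

Let $G$ be the Green function of the complement of $E$, with pole at infinity. By Hölder continuity, $G\le C\theta^m$ on the circles, for some $\theta<1$. Since $\operatorname{cap}\{G\le t\}=e^t\operatorname{cap}E$, inequality (2) gives $V_m\ge V-C\theta^m$.

Hölder continuity and Jensen's formula also give $\omega(E_u)\le C\theta^{|u|}$. Take $\nu(w)=\omega(E_w)$. The pairs of points whose addresses have a common prefix of length exactly $j$ have $\omega\times\omega$ measure $O(\theta^j)$. For such a pair, the logarithmic kernel differs from the corresponding entry of $L_m$ by $O(r^{m-j})$ if $j<m$, and by $O(j+1)$ if $j\ge m$. Hence
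$$V_m\le V+C\sum_{j<m}\theta^jr^{m-j}+C\sum_{j\ge m}(j+1)\theta^j.$$
Both sums are exponentially small in $m$. $\square$

**Proof of Theorem 1.4.** By Lemma 6.1, it suffices to compute $V_m$ to $n+O(1)$ binary digits for some $m=O(n)$. The matrix $L_m$ has exponential size, so we compress it.

Fix $p$ with $r^p\le g$. Let $i\ne j$, and let $a,b$ be words of length $p$. On $E_a\times E_b$ write
$$f_i(\zeta)-f_j(\zeta')=\big(f_i(\zeta_a)-f_j(\zeta_b)\big)(1+h).$$
Here $h$ is an affine function of the real coordinates of $\zeta$ and $\zeta'$, and $|h|\le\frac12$. Truncating $\log(1+h)$ at degree $d$ gives a real polynomial which approximates $-\log|f_i(\zeta)-f_j(\zeta')|$ within $2^{-d}$. These approximations respect the symmetry of the kernel.

Let $\mathcal P$ be the space of functions on $E$ which are polynomials of degree at most $d$ on each $E_a$, $|a|=p$. It is spanned by $O(d^2)$ functions, namely the monomials multiplied by the indicators of these pieces. It contains the constants and is invariant under composition with each $f_i$. Let $\Pi_k$ send charges on the words of length $k$ to their moments $\sum_w\nu(w)\varphi(\zeta_w)$, where $\varphi$ runs through this spanning set.

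The $i$th diagonal block of $L_{k+1}$ is $L_k$ with $\log(1/r_i)$ added to every entry. The other blocks are given by the kernels just approximated. Starting from $\widetilde L_0=L_0$ and using the approximations at every step, we obtain symmetric matrices satisfying
$$\widetilde L_{k+1}=\widetilde L_k^{\oplus\ell}+\widehat\Pi_k^{\mathsf T}\,\mathsf C\,\widehat\Pi_k,\qquad\Pi_{k+1}=\mathsf B\,\widehat\Pi_k,\qquad\text{where }\widehat\Pi_k=\Pi_k^{\oplus\ell}.$$
The matrices $\mathsf B$ and $\mathsf C$ do not depend on $k$. They have $O(d^2)$ rows and columns. Their entries are bounded by $2^{O(d)}$ and are computable in time polynomial in $d$ and the precision.

Each entry of $\widetilde L_k$ is within $2^{-d}$ of the corresponding entry of $L_k$. Choose $d=O(n)$ so that $\ell^{2m}2^{-d}$ is a sufficiently small multiple of $2^{-n}$. By Lemma 6.1, $\widetilde L_k\ge\frac12$ for $k\le m$, and $\mathbf 1^{\mathsf T}\widetilde L_m^{-1}\mathbf 1$ approximates $1/V_m$ to the required accuracy.

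Put
$$N_k=\Pi_k\widetilde L_k^{-1}\Pi_k^{\mathsf T},\qquad\widehat N_k=N_k^{\oplus\ell},\qquad N_k'=\widehat\Pi_k\widetilde L_{k+1}^{-1}\widehat\Pi_k^{\mathsf T}.$$
The number we need is the sum of the entries of $N_m$ belonging to pairs of indicator functions. The resolvent identity gives $\widehat N_k-N_k'=N_k'\mathsf C\widehat N_k$. Consequently,
$$(1+\mathsf C\widehat N_k)^{-1}=1-\mathsf CN_k',\qquad N_{k+1}=\mathsf B\widehat N_k(1+\mathsf C\widehat N_k)^{-1}\mathsf B^{\mathsf T}.$$

The second formula computes $N_m$ from the explicit matrix $N_0$ in $O(n)$ steps, with matrices of size $O(n^2)$. Since $\widetilde L_k\ge\frac12$, the matrices $N_k$ and $N_k'$ have norm $2^{O(n)}$. By the first formula, so does $(1+\mathsf C\widehat N_k)^{-1}$. Each step is therefore Lipschitz with constant $2^{O(n)}$ in a neighbourhood of radius $2^{-O(n)}$ of the exact matrix. It suffices to keep $O(n^2)$ binary digits after each step, and the total cost is polynomial. $\square$

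## 7. Dimension of harmonic measure

We prove Theorem 1.5. For $\varphi\in C(\partial D)$, let $u_\varphi$ be the function continuous on $\overline D$, harmonic in $D\setminus E$, equal to $\varphi$ on $\partial D$ and zero on $E$. Define positive operators on $C(\partial D)$ by
$$T_i\varphi=(u_\varphi\circ f_i)|_{\partial D}.$$
Then $u_\varphi\circ f_i=u_{T_i\varphi}$. The domain $D\setminus E$ is connected, so $T_i1>0$, and Harnack's inequality gives a constant $H$ with
$$\max T_i\varphi\le H\min T_i\varphi\qquad(\varphi\ge0).\tag{12}$$
Fix $\zeta_0\in\partial D$.

**Lemma 7.1.** *Uniformly over words $w=w_1\dots w_n$,*
$$\omega(E_w)\asymp(T_{w_n}\cdots T_{w_1}1)(\zeta_0).$$

*Proof.* For $\varphi\ge0$, the function $u_\varphi$ is subharmonic in $D$. Its Riesz mass is $1/2\pi$ times its flux through a curve surrounding $E$. This is a positive linear functional of $\varphi$, and it does not vanish at $\varphi=1$.

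The Green function $G$ has Riesz measure $\omega$. By conformal invariance, $G\circ f_w$ has Riesz mass $\omega(E_w)$ in $D$. Also $G\circ f_w=u_\varphi$ with $\varphi=T_{w_n}\cdots T_{w_1}(G|_{\partial D})$. Since $G\asymp1$ on $\partial D$, the claim follows from positivity and (12). $\square$

**Lemma 7.2.** *The operators $T_i$ depend real analytically on $\lambda$, in operator norm.*

*Proof.* We work near $\lambda=0$. Choose smooth cutoffs $\chi_i$ with disjoint supports in $D$, equal to one near $f_i^0(\overline D)$ and supported where $(f_i^0)^{-1}$ is defined. Put
$$h_\lambda=\mathrm{id}+\sum_i\chi_i\cdot\big(f_i^\lambda\circ(f_i^0)^{-1}-\mathrm{id}\big).$$
For small $\lambda$ this is a diffeomorphism. It is the identity near $\partial D$, and it maps $\Delta_0$ onto $\Delta_\lambda$, where $\Delta_\lambda=\overline D\setminus\bigcup_if_i^\lambda(D)$.

On each set $f_w^0(\Delta_0)$, define
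$$\widehat h_\lambda=f_w^\lambda\circ h_\lambda\circ(f_w^0)^{-1}.$$
These formulas agree near common boundaries. They give a diffeomorphism of $\overline D\setminus E^0$ onto $\overline D\setminus E^\lambda$. On each piece, its Beltrami coefficient $\mu_\lambda$ is that of $h_\lambda$, transported by a conformal map independent of $\lambda$. Hence $\lambda\mapsto\mu_\lambda$ is holomorphic into $L^\infty$, and $\mu_0=0$.

Harmonic functions pull back under $\widehat h_\lambda$ to solutions of $\operatorname{div}(A_\lambda\nabla u)=0$. The matrix $A_\lambda$ is a fixed rational function of $\mu_\lambda$ and $\overline{\mu_\lambda}$. It is therefore uniformly elliptic and real analytic in $L^\infty$. It is the identity in fixed neighbourhoods of $\partial D$ and of the curves $f_i^0(\partial D)$.

Let $P\varphi$ be the harmonic extension of $\varphi$ to $D$. Let $\chi$ be a smooth cutoff equal to one near $\partial D$ and supported in a thin collar disjoint from the supports of the $\chi_i$. Then $\Delta(\chi P\varphi)$ is smooth, has compact support in $D\setminus E^\lambda$, and depends boundedly on $\varphi$. The function $u_\varphi-\chi P\varphi$ is its Green potential, so it lies in $H^1_0(D\setminus E^\lambda)$. A quasiconformal diffeomorphism preserves compact supports and distorts Dirichlet integrals by a bounded factor. Thus
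$$u_\varphi\circ\widehat h_\lambda=\chi P\varphi+v,\qquad v\in H_0^1(D\setminus E^0),$$
where
$$\int A_\lambda\nabla v\cdot\nabla\phi=\int\Delta(\chi P\varphi)\,\phi\qquad\text{for all }\phi\in H_0^1(D\setminus E^0).$$

By the Lax–Milgram theorem and analyticity of operator inversion, the operator $\varphi\mapsto v$ is real analytic in $\lambda$. Finally, $T_i\varphi=v\circ f_i^0$ on $\partial D$. The function $v$ is harmonic in a fixed neighbourhood of $f_i^0(\partial D)$, so its values on this curve are given by convolution with a fixed radial mollifier. That convolution is bounded from $H_0^1$ to the continuous functions. $\square$

Let $\Omega=\{1,\dots,\ell\}^{\mathbb N}$, with shift $\sigma$, and let $S_n$ denote Birkhoff sums. Note that the words in the next lemma are read backwards.

**Lemma 7.3.** *Locally in $\lambda$, there are real Hölder functions $\psi_\lambda$ and $\phi_\lambda$ on $\Omega$, real analytic in $\lambda$ in a fixed Hölder norm, such that*
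$$\log\omega(E_{\xi_n\dots\xi_1})=S_n\psi_\lambda(\xi)+O(1),\qquad\log\operatorname{diam}E_{\xi_n\dots\xi_1}=S_n\phi_\lambda(\xi)+O(1).$$

*Proof.* By Lemma 7.2, the $T_i$ extend holomorphically when the real and imaginary parts of $\lambda$ are made complex. Let $\mathcal X$ be the space of complex continuous functions on $\partial D$ which vanish at $\zeta_0$, normed by the diameter of the range. Put
$$\Psi_i(u)=\log\frac{T_ie^u}{(T_ie^u)(\zeta_0)}.$$

First take $\lambda=0$ and $u$ real. By (12), $\|\Psi_i(u)\|\le\log H$. Up to an additive constant, the derivative of $\Psi_i$ is
$$v\mapsto T_i(e^uv)/T_i(e^u).$$
At a point $\zeta\in\partial D$, this is the average of $v$ with respect to a probability measure $\pi_\zeta$. By (12), $\pi_\zeta\ge H^{-2}\pi_{\zeta_0}$. So the derivative has norm at most $1-H^{-2}$.

Let $\mathcal B$ be the closed $\delta$-neighbourhood in $\mathcal X$ of the real ball of radius $\log H$. It is convex. The formulas for $\Psi_i$ and its derivative are uniformly continuous in $u$ and the parameter near this ball. Choose $\delta$ small, and then a small complex neighbourhood of the parameter. The maps $\Psi_i$ are then uniform contractions of $\mathcal B$ into itself.

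It follows that
$$u_\xi=\lim_{n\to\infty}\Psi_{\xi_1}\circ\dots\circ\Psi_{\xi_n}(0),\qquad\psi_\lambda(\xi)=\log\big(T_{\xi_1}e^{u_{\sigma\xi}}\big)(\zeta_0)$$
are holomorphic in the complexified parameter, and uniformly bounded and uniformly Hölder in $\xi$. Cauchy's formula gives analyticity in the Hölder norm. By construction,
$$T_{\xi_1}e^{u_{\sigma\xi}}=e^{\psi_\lambda(\xi)}e^{u_\xi}.$$
For the original parameters, iterating this identity and using positivity and Lemma 7.1 proves the first estimate.

For the second, put
$$\phi_\lambda(\xi)=\lim_{n\to\infty}\log\left|\frac{f'_{\xi_n\dots\xi_1}(\zeta_0)}{f'_{\xi_n\dots\xi_2}(\zeta_0)}\right|.$$
The diameters of the sets $f_w(\overline D)$ decay exponentially, locally uniformly in $\lambda$. By the chain rule, $\phi_\lambda$ is the real part of a series whose $j$th term is holomorphic in $\lambda$, depends only on $\xi_1,\dots,\xi_j$, and is exponentially small in $j$. This gives the Hölder property and analyticity. Its Birkhoff sums telescope, and bounded distortion gives the second estimate. $\square$

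**Proof of Theorem 1.5.** We use the following properties of topological pressure on a full shift [4], [16]. The pressure $\operatorname{Pr}$ is real analytic on each space of real Hölder functions. Its derivative is integration against the Gibbs measure. The $n$th partition sum of a function $\psi$ is comparable to $e^{n\operatorname{Pr}(\psi)}$.

By Lemma 7.3, condition (1) is equivalent to
$$\operatorname{Pr}(s\psi_\lambda-\tau\phi_\lambda)=0.$$
Since $S_n\phi_\lambda\le-cn+O(1)$ with $c>0$, the derivative of the left side in $\tau$ is at least $c$. Thus there is a unique solution $\tau(\lambda,s)$, and it is real analytic by the implicit function theorem. Also $\tau(\lambda,1)=0$.

It remains to identify the dimension. Fix $\lambda$, and let $E_n(\zeta)$ be the piece of generation $n$ containing $\zeta$. By (1) with $s=1+\varepsilon$, the integrals
$$\int\omega(E_n(\zeta))^\varepsilon\,(\operatorname{diam}E_n(\zeta))^{-\tau(\lambda,1+\varepsilon)}\,d\omega(\zeta)$$
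are bounded in $n$. By Markov's inequality and the Borel–Cantelli lemma, the integrand is eventually at most $n^2$ for $\omega$-almost every $\zeta$. Take logarithms, and let $\varepsilon$ tend to zero from both sides along sequences. We obtain
$$\lim_{n\to\infty}\frac{\log\omega(E_n(\zeta))}{\log\operatorname{diam}E_n(\zeta)}=\partial_s\tau(\lambda,1)\qquad\text{almost everywhere.}$$

By bounded distortion, pieces of consecutive generations have comparable diameters, and each piece is separated from the rest of $E$ by at least a fixed multiple of its diameter. The limit is therefore the local dimension of $\omega$. Hence $\dim\omega=\partial_s\tau(\lambda,1)$, which is real analytic in $\lambda$. $\square$
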